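\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,lmodern}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{label={--}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ms}{\mathscr}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{{\bm{\mathsf X}}}
\newcommand{\x}{{\bm{\mathsf x}}}
\newcommand{\y}{{\bm{\mathsf y}}}
\newcommand{\z}{{\bm{\mathsf z}}}

\begin{document}

\begin{frontmatter}

\title{Action path stochastic decision forests:\\ A short proof by means of histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Rapsch's theorem that time-indexed action paths, subject to four assumptions, induce an order consistent and maximal stochastic decision forest. Moves are indexed by histories, so that inclusion of moves becomes extension of histories. The proof needs neither the representation theorem of Al\'os-Ferrer and Ritzberger nor the structure theory of random moves, on both of which the original proof relies. Each assumption is used exactly once, and the time axis, the action space and the scenario space remain fully general. Moreover, given one of the four assumptions, the other three are shown to be necessary.
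\end{abstract}

\begin{keyword}
Extensive form games \sep Stochastic decision forests \sep Action paths \sep Histories
\JEL C73 \sep D81
\MSC[2020] 91A15 \sep 91A18 \sep 91B06
\end{keyword}

\end{frontmatter}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This note gives a simpler proof of the main construction theorem for stochastic decision forests, \cite[Theorem~2.15]{RapschI}. In the approach to extensive forms that goes back to von Neumann and Morgenstern (\cite{vNM}) and was freed from finiteness assumptions by Al\'os-Ferrer and Ritzberger (\cite{AR2005,AR2016}), a node is the set of outcomes that can still occur. Rapsch brings general noise into this approach by attaching one tree to each exogenous scenario and grouping moves of different trees into ``random moves''. His theorem concerns outcomes that consist of a scenario and a time-indexed path of actions. Under four assumptions, such outcomes generate a stochastic decision forest. Its random moves are ordered in the same way in all scenarios (order consistency), and they cannot be merged without losing this property (maximality). The action path models in \cite[Sections~3 and~4]{RapschI} and in the sequel \cite{RapschII} rest on this result. It reappears in the dissertation \cite[Section~1.2]{RapschThesis}, with maximality as a separate assertion.

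The proof in \cite{RapschI} draws on two pieces of general theory. To identify outcomes with maximal chains of nodes, it checks the axioms ``trivial intersection'', ``separability'', ``irreducibility'' and ``boundedness'', and then applies the representation theorem \cite[Theorem~3]{AR2005}. To obtain maximality, it uses an isomorphism theorem for an auxiliary poset of random moves and random terminal nodes (\cite[Proposition~2.4]{RapschI}) and part of the proof that this poset is a tree (\cite[Theorem~2.5]{RapschI}). These enter a nested argument by contradiction with two cases.

Neither piece of theory is needed. First, all singletons are nodes. Hence, once every chain is known to have a common outcome, the maximal chains can be read off in three sentences. Second, a move remembers the history of actions leading to it, and within a scenario, one move contains another iff its history is an initial segment of the other's. Order consistency is a restatement of this fact. Maximality then amounts to saying that a merged random move has only one history, which is seen by carrying inclusions between three scenarios. The resulting proof consists of one elementary lemma and four short steps. It quotes no other result and invokes each assumption once.\smallskip

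The contribution is this shorter route, and its ingredients have earlier sources. Describing nodes by histories is standard, see \cite{OR}, and \cite{KL} for its equivalence with the graph-based description. The map sending an outcome to the chain of nodes containing it comes from \cite{AR2005}. Two ideas are retained from Rapsch's proof: a path is glued together along a chain, and two predecessors of a merged random move are shown to be comparable. The necessity statement in Proposition~\ref{prop:converse}, which the proof of the theorem does not use, makes precise some informal comments in \cite[Subsection~2.4]{RapschI}.

The comparison above refers to the version of \cite{RapschI} dated 9th November 2024. The first chapter of \cite{RapschThesis} is a modified version of that paper. We have not examined the proof printed in the dissertation, and we know of no independent one. All definitions needed are recalled below, and all proofs are collected in the appendix.

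\section*{Notation}
\begin{itemize}
    \item Maps are identified with their graphs. Thus, for maps $h$ and $k$, $h\subseteq k$ means that $k$ \emph{extends} $h$. A union of maps is a map iff any two of them agree wherever both are defined.
    \item $|M|$ = the cardinality of a set $M$.
    \item Two sets are \emph{nested} iff one contains the other. A \emph{chain} is a set of pairwise nested sets.
    \item $(\Omega,\ms E)$ = a fixed measurable space with $\Omega\neq\emptyset$. Elements of $\Omega$ are \emph{scenarios}, elements of $\ms E$ are \emph{events}.
\end{itemize}

\section{Stochastic decision forests}\label{sec:sdf}

This section recalls the notions occurring in the theorem. They are those of \cite[Subsection~1.1 and Definitions~1.3, 2.1, 2.2]{RapschI}.

\subsection{Decision forests}

Let $W$ be a set of \emph{outcomes} and $F$ a set of subsets of $W$, called \emph{nodes} and ordered by inclusion. $F$ is a \emph{rooted forest} iff it is non-empty and, for each node $x$, the set ${\uparrow}x=\{y\in F\mid y\supseteq x\}$ is a chain containing a maximal element of $F$. The maximal elements are the \emph{roots}. Two nodes lie in the same \emph{connected component} iff some node contains both.\footnote{In \cite{RapschI}, the components are introduced as the blocks of a partition in which comparable nodes share a block and any two nodes of a block have a common upper bound. These two requirements immediately give the description used here.} A \emph{move} is a node that properly contains another node, and $X$ denotes the set of moves. For $w\in W$, let
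\[ c_w=\{x\in F\mid w\in x\}. \]

\begin{definition}\label{def:df}
    A rooted forest $F$ is a \emph{decision forest on $W$} iff there is a bijection $\varphi$ from $W$ to the set of maximal chains in $F$ that maps each node $x$ onto the set of maximal chains having $x$ as a member.
\end{definition}

For a bijection $\varphi$, the last condition reads ``$x\in\varphi(w)$ iff $w\in x$'', that is, $\varphi(w)=c_w$. So the requirement is precisely that $w\mapsto c_w$ be a bijection from $W$ to the set of maximal chains.

\subsection{Random moves}

For maps $\x\colon D_\x\to F$ and $\y\colon D_\y\to F$ defined on subsets of $\Omega$, write $\x\ge\y$ iff $D_\x\supseteq D_\y$ and $\x(\omega)\supseteq\y(\omega)$ for all $\omega\in D_\y$.

\begin{definition}\label{def:sdf}
    A triple $(F,\pi,\X)$ is a \emph{stochastic decision forest} (\textsc{sdf}) on $(\Omega,\ms E)$ iff:
    \begin{enumerate}
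        \item $F$ is a decision forest on a set $W$;
        \item $\pi\colon F\to\Omega$ is a surjection whose fibres are the connected components of $F$;
        \item $\X$ is a set of maps $\x\colon D_\x\to X$, the \emph{random moves}, such that each $D_\x$ is a non-empty event, $\pi(\x(\omega))=\omega$ for all $\omega\in D_\x$, and each move is a value of some member of $\X$.
    \end{enumerate}
\end{definition}

\begin{definition}\label{def:properties}
    An \textsc{sdf} $(F,\pi,\X)$ is
    \begin{enumerate}
        \item \emph{order consistent} iff $\x\ge\y$ holds whenever $\x,\y\in\X$ satisfy $\x(\omega)\supseteq\y(\omega)$ for at least one $\omega\in D_\x\cap D_\y$;
        \item \emph{surely non-trivial} iff all its roots are moves;
        \item \emph{maximal} iff it is order consistent and $\bar\X=\X$ for every order consistent \textsc{sdf} $(F,\pi,\bar\X)$ in which each member of $\bar\X$ is a union of members of $\X$.
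    \end{enumerate}
\end{definition}

\section{Action paths and histories}\label{sec:AP}

In this section, the theorem is first stated in the notation of \cite{RapschI}. Then histories are introduced, together with the only lemma the proof requires. The last subsection examines to what extent the assumptions are necessary.

\subsection{Action path stochastic decision forests}\label{subs:AP}

Fix a totally ordered set $\T$ of times with least element $0$, and a non-empty set $\A$ of actions.\footnote{In \cite{RapschI}, $\A$ is a finite product of metric spaces. This structure plays no role in the theorem.} For a \emph{path} $f\in\A^{\T}$ and $t\in\T$, let $f|t$ be the restriction of $f$ to $\{u\in\T\mid u<t\}$. Fix a set $W\subseteq\Omega\times\A^{\T}$ such that
\[ W_\omega=W\cap\big(\{\omega\}\times\A^{\T}\big) \]
is non-empty for each scenario $\omega$. For $t\in\T$, $\omega\in\Omega$ and $f\in\A^{\T}$, put
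\[ x_t(\omega,f)=\{(\omega,g)\in W_\omega : g|t=f|t\},\qquad
   D_{t,f}=\{\omega\in\Omega : |x_t(\omega,f)|\ge2\}. \]
The set of nodes is
\[ F=\{x_t(w)\mid t\in\T,\ w\in W\}\cup\{\{w\}\mid w\in W\}. \]
Each node $x$ is a non-empty subset of exactly one $W_\omega$, and we set $\pi(x)=\omega$. Finally, $\X$ consists of the maps $D_{t,f}\ni\omega\mapsto x_t(\omega,f)$, for all $t$ and $f$ with $D_{t,f}\neq\emptyset$. Rapsch's four assumptions are as follows.
\begin{itemize}
    \item \textbf{AP.SDF0.} Every set $D_{t,f}$ is an event.
    \item \textbf{AP.SDF1.} If $w\in W$ and $x_t(w)=x_u(w)$ for two different times $t,u$, then $x_t(w)=\{w\}$.
    \item \textbf{AP.SDF2.} If $\omega\in\Omega$, $\tilde f\in\A^{\T}$ and $\T'\subseteq\T$ are such that $x_t(\omega,\tilde f)$ is a node for each $t\in\T'$, then some $(\omega,f)\in W$ satisfies $f|t=\tilde f|t$ for each $t\in\T'$.
    \item \textbf{AP.SDF3.} If $t\in\T$ and $f,g\in\A^{\T}$ are such that $D_{t,f}$ and $D_{t,g}$ are non-empty and disjoint, then some $u<t$ satisfies $D_{u,f}\cap D_{u,g}\neq\emptyset$ and $f|u\neq g|u$.
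\end{itemize}

\begin{thm}[{\cite[Theorem~2.15]{RapschI}}]\label{thm:main}
    Under AP.SDF0, AP.SDF1 and AP.SDF2, the triple $(F,\pi,\X)$ is an order consistent stochastic decision forest on $(\Omega,\ms E)$. It is surely non-trivial iff $|W_\omega|\ge2$ for all $\omega\in\Omega$. If AP.SDF3 holds as well, then it is maximal.
\end{thm}

\subsection{Histories}

A \emph{history} is a map $h=f|t$ with $f\in\A^{\T}$ and $t\in\T$. Its \emph{length} $t$ is the least time outside its domain. The objects above depend on $(t,f)$ only through $h$. Accordingly, we write
\[ [h]_\omega=x_t(\omega,f)=\{(\omega,g)\in W_\omega\mid h\subseteq g\},\qquad D_h=D_{t,f}, \]
and $\x_h$ for the map $D_h\ni\omega\mapsto[h]_\omega$. Thus $\X=\{\x_h\mid D_h\neq\emptyset\}$ and $W_\omega=[\emptyset]_\omega$.

\begin{lemma}\label{lemma:histories}
    Let $h,k$ be histories and $\omega\in\Omega$.
    \begin{enumerate}[label=\textup{(H\arabic*)},ref=(H\arabic*)]
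        \item\label{H:monotone} If $h\subseteq k$, then $[h]_\omega\supseteq[k]_\omega$ and $D_h\supseteq D_k$.
        \item\label{H:chain} Every $c_w$, $w\in W$, is a chain. In other words, nodes that meet are nested.
        \item\label{H:moves} The set $[h]_\omega$ is a node iff it is non-empty, and a move iff $\omega\in D_h$. Every move has this form.
        \item\label{H:order} Assume AP.SDF1. If $\omega\in D_k$ and $[h]_\omega\supseteq[k]_\omega$, then $h\subseteq k$. In particular, a move determines its history.
    \end{enumerate}
\end{lemma}

By \ref{H:monotone} and \ref{H:order}, an inclusion between two moves of a scenario is equivalent to the relation $h\subseteq k$ between their histories. The scenario does not appear in this relation, and this is the reason for order consistency.

\subsection{Necessity of the assumptions}

Theorem~\ref{thm:main} has the following converse.

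\begin{proposition}\label{prop:converse}
    Let $(F,\pi,\X)$ be as in Subsection~\ref{subs:AP} and assume AP.SDF1. If $(F,\pi,\X)$ is an \textsc{sdf}, then AP.SDF0 and AP.SDF2 hold. If it is moreover maximal, then AP.SDF3 holds.
\end{proposition}

The remaining assumption cannot be dropped from the theorem, although it is not necessary for its conclusion.

\begin{example}
    Let $\T=\A=\{0,1\}$ and $\Omega=\{\alpha,\beta\}$, all subsets being events. Admit all four paths in scenario $\alpha$, and the two paths starting with $0$ in scenario $\beta$. Then AP.SDF0 is trivial, AP.SDF2 holds because $\T$ is finite, and AP.SDF3 holds because every $D_h$ contains $\alpha$. Let $h$ be the history consisting of the single action $0$. The inclusion $[h]_\omega\supseteq[\emptyset]_\omega$ of moves holds for $\omega=\beta$, but not for $\omega=\alpha$. So order consistency fails. After deleting the scenario $\alpha$, AP.SDF1 is still violated, but what remains is an \textsc{sdf} with a single move, which is order consistent and maximal.
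\end{example}

\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

Action path stochastic decision forests can be constructed from the definitions alone, ahead of any general theory of set trees or random moves. Each assumption then has a single task. AP.SDF0 makes the domains of random moves measurable, AP.SDF1 lets a move determine its history, AP.SDF2 gives every chain a common outcome, and AP.SDF3 prevents different histories from being merged. Given AP.SDF1, the other three assumptions characterise the sets of outcomes that induce an order consistent and maximal stochastic decision forest.

\phantomsection
\newpage
\appendix
\section{Proofs}

\subsection{Section~\ref{sec:AP}: The lemma and the theorem}

\begin{proof}[Proof of Lemma~\ref{lemma:histories}]
    (Ad \ref{H:monotone}):~ A path extending $k$ extends $h$.\smallskip

    (Ad \ref{H:chain} and \ref{H:moves}):~ If $w\in[h]_\omega$ and $h$ has length $t$, then $[h]_\omega=x_t(w)$. So every non-empty $[h]_\omega$ is a node, and $c_w$ consists of $\{w\}$ and the sets $x_t(w)$, which decrease in $t$. Since nodes are non-empty and all singletons are nodes, the moves are the nodes with at least two elements.\smallskip

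    (Ad \ref{H:order}):~ Pick $w=(\omega,f)\in[k]_\omega\subseteq[h]_\omega$, so that $h=f|t$ and $k=f|u$ for some $t,u$. If $t>u$, then
    \[ x_t(w)\subseteq x_u(w)=[k]_\omega\subseteq[h]_\omega=x_t(w), \]
    and AP.SDF1 makes $[k]_\omega$ a singleton, contrary to $\omega\in D_k$. So $t\le u$, that is, $h\subseteq k$. Applying this in both directions gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    (Ad roots and components):~ Every node $x$ contains some outcome $w$, so ${\uparrow}x\subseteq c_w$ is a chain by \ref{H:chain}. The sets $W_\omega$ are pairwise disjoint nodes, and $\emptyset\neq x\subseteq W_{\pi(x)}$. Hence, $F$ is a rooted forest with roots $W_\omega$, the map $\pi$ is onto, and its fibres are the connected components. By \ref{H:moves}, the root $W_\omega$ is a move iff $|W_\omega|\ge2$, which is the claim about sure non-triviality.\smallskip

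    (Ad maximal chains):~ We claim that every chain $c\subseteq F$ is contained in some $c_w$. This is clear if $c$ is empty or has a member $\{w\}$. Otherwise, $c=\{[h]_\omega\mid h\in K\}$ for one scenario $\omega$ and a set $K$ of histories. Any two members of $c$ share an outcome, so any two members of $K$ have a common extension. Thus $\bigcup K$ is a map; extend it to a path $\tilde f$. Applying AP.SDF2 to $\omega$, $\tilde f$ and the set of lengths of the members of $K$ gives an outcome $w$ lying in all $[h]_\omega$, $h\in K$. This proves the claim.

    By the claim and \ref{H:chain}, every maximal chain equals some $c_w$. Since $\{w\}\in c_w$, an inclusion $c_w\subseteq c_{w'}$ forces $w=w'$. Hence $w\mapsto c_w$ is injective, and every $c_w$ is maximal, because any chain containing it lies in some $c_{w'}$.\smallskip

    (Ad random moves and order consistency):~ By \ref{H:moves} and AP.SDF0, the set $\X$ satisfies Part~3 of Definition~\ref{def:sdf}. So $(F,\pi,\X)$ is an \textsc{sdf}. If $\x_h(\omega)\supseteq\x_k(\omega)$ for some $\omega\in D_h\cap D_k$, then $h\subseteq k$ by \ref{H:order}, whence $\x_h\ge\x_k$ by \ref{H:monotone}.\smallskip

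    (Ad maximality):~ Let $\bar\X$ be as in Part~3 of Definition~\ref{def:properties}. Every $\x_h\in\X$ is extended by a member of $\bar\X$. Indeed, a value of $\x_h$ is also a value of some $\y\in\bar\X$, hence of some $\x_k\subseteq\y$, and $k=h$ by \ref{H:order}. It therefore suffices to show that no $\bar\x\in\bar\X$ extends two different members of $\X$. For then each $\bar\x$, being a non-empty union of members of $\X$, equals the one it extends, and $\bar\X=\X$.

    So let $\bar\x$ extend $\x_{f|t},\x_{g|s}\in\X$, where $t\le s$, and pick $\alpha\in D_{f|t}$ and $\beta\in D_{g|s}$. We first show that, for all $u\le t$,
    \[ D_{f|u}\cap D_{g|u}\neq\emptyset\quad\Longrightarrow\quad f|u=g|u. \tag{$\ast$} \]
    Let $\omega$ lie in this intersection, and let $\y,\z\in\bar\X$ extend $\x_{f|u}$ and $\x_{g|u}$, respectively. By \ref{H:monotone},
    \[ \y(\alpha)\supseteq\bar\x(\alpha)\qquad\text{and}\qquad\z(\beta)\supseteq\bar\x(\beta). \]
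    Order consistency of $\bar\X$ carries the first inclusion from $\alpha$ to $\beta$. Thus $\y(\beta)$ is defined and meets $\z(\beta)$, so these two nodes are nested by \ref{H:chain}. Order consistency now carries this from $\beta$ to $\omega$. Hence, $\y(\omega)=[f|u]_\omega$ and $\z(\omega)=[g|u]_\omega$ share an outcome, which gives $f|u=g|u$.

    The sets $D_{f|t}$ and $D_{g|t}$ contain $\alpha$ and $\beta$, respectively. They must meet, since otherwise AP.SDF3 would supply a time violating $(\ast)$. So $(\ast)$ yields $f|t=g|t$, and in particular $\beta\in D_{f|t}$. Therefore $[f|t]_\beta=\bar\x(\beta)=[g|s]_\beta$, and $f|t=g|s$ by \ref{H:order}.
\end{proof}

\subsection{Section~\ref{sec:AP}: The converse}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
    (Ad AP.SDF0):~ Each $D_h$ is empty or the domain of a random move.\smallskip

    (Ad AP.SDF2):~ Let $\omega$, $\tilde f$ and $\T'$ be as in that assumption. The nodes $W_\omega$ and $[\tilde f|t]_\omega$, $t\in\T'$, form a chain. By Hausdorff's maximality principle, it lies in a maximal chain, which equals some $c_w$ because $F$ is a decision forest on $W$. The outcome $w$ is as required.\smallskip

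    (Ad AP.SDF3):~ Suppose that the assumption fails for $t,f,g$. Then, for each $u\le t$, the events $D_{f|u}$ and $D_{g|u}$ are non-empty, and they are disjoint unless $f|u=g|u$. Hence $\y_u=\x_{f|u}\cup\x_{g|u}$ is a map. For every history $h$ with $D_h\neq\emptyset$, put
    \[ \bar\x_h=\begin{cases}\y_u,&\text{if }h\in\{f|u,\,g|u\}\text{ for some }u\le t,\\ \x_h,&\text{otherwise,}\end{cases} \]
    and let $\bar\X$ be the set of these maps. Then $(F,\pi,\bar\X)$ is an \textsc{sdf} whose random moves are unions of members of $\X$.

    By \ref{H:order}, $\bar\x_h$ is the only member of $\bar\X$ having a given move $[h]_\omega$ as a value. So, again by \ref{H:order}, $\bar\X$ is order consistent provided that $\bar\x_h\ge\bar\x_k$ whenever $h\subseteq k$ and $D_k\neq\emptyset$. If $k\in\{f|u,\,g|u\}$ with $u\le t$, then $h\in\{f|v,\,g|v\}$ for some $v\le u$, and $\y_v\ge\y_u$ by \ref{H:monotone}. Otherwise, $\bar\x_h\ge\x_h\ge\x_k=\bar\x_k$.

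    Finally, $f|t\neq g|t$, because $D_{f|t}$ and $D_{g|t}$ are non-empty and disjoint. So two different histories occur among the values of $\y_t$, and $\y_t\in\bar\X\setminus\X$. Hence $(F,\pi,\X)$ is not maximal.
\end{proof}

\end{document}
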